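\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{theoKK}{Theorem (Kaup, Kobayashi)}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\G}{\mathbb{G}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Kodaira fibrations and their universal covers]{A direct proof that the universal cover of a Kodaira fibration determines its arithmeticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez-Diez and Reyes-Carocca proved that two Kodaira fibrations with biholomorphic universal covers are defined over the same algebraically closed subfields of $\comp$. We give a short proof which does without Arakelov's finiteness theorem and Bers--Griffiths uniformization, and in which Shabat's discreteness theorem is obtained by a computation with vector fields.
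\end{abstract}
\maketitle

\section{Introduction and statement of results}

A complex projective variety is {\it defined over} a subfield $k$ of $\comp$ if it is isomorphic to $Y_{\comp}$ for some projective variety $Y$ over $k$. When this holds for $k=\overline{\mathbb{Q}}$ it is called {\it arithmetic}. The universal cover of a curve of genus at least two is always the disk, so it carries no information about arithmeticity. For the following class of surfaces the opposite is true.

A {\it Kodaira fibration} is a holomorphic submersion $f:S\to C$ from a compact complex surface onto a compact Riemann surface, with connected fibers that are not all isomorphic. The first examples were found by Kodaira \cite{Kodaira} and Atiyah \cite{Atiyah}. We take for granted the classical facts that the base and the fibers have genus at least two and that $S$ is a projective surface of general type; see \cite[V.14]{BHPV} and the survey \cite{Catanese}.

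The purpose of this note is to give a simpler proof of the main theorem of Gonz\'alez-Diez and Reyes-Carocca \cite{GR}.

\begin{theo}\label{main}
Let $S_1\to C_1$ and $S_2\to C_2$ be Kodaira fibrations such that $S_1$ and $S_2$ have biholomorphic universal covers, and let $k\subset\comp$ be an algebraically closed field. If one of the two surfaces is defined over $k$, then so is the other. In particular, either both are arithmetic or neither is.
\end{theo}

We deduce it from the next statement, which is due to Shabat \cite{Sh1,Sh2} and which we also prove.

\begin{theo}\label{discrete}
The universal cover $\B$ of a Kodaira fibration has discrete automorphism group. Every subgroup of $\Aut(\B)$ with compact quotient in $\B$ has finite index.
\end{theo}

The proof in \cite{GR} quotes Theorem \ref{discrete}, as does the sequel \cite{GR2}. It then uses Bers--Griffiths uniformization to fiber a common finite cover of $S_1$ and $S_2$, and the finiteness theorems of Arakelov and Howard--Sommese to compare the field of definition of a fibration with that of its base. We keep from \cite{GR} the common finite cover and the remark that $S$ contains no entire curve. The comparison with the base turns out to be unnecessary.

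Theorem \ref{discrete} can also be derived from Nadel's theorem \cite{Nadel} that the universal cover of a surface with ample canonical bundle is symmetric or has discrete automorphism group. Frankel \cite{Frankel} and Farb and Weinberger \cite{FW} obtained more general results using harmonic maps and lattices in Lie groups. We follow Nadel's plan of playing vector fields on $\B$ against the negativity of the tangent bundle, with semisimplicity as the first step. The simplification is that, for a Kodaira fibration, all the geometry required can be read off from the tangent sequence of $f$. This is done in Section \ref{s2}. In Section \ref{s3} a wedge product disposes of the radical of the Lie algebra of $\Aut(\B)$, and the Casimir tensor of $\mathfrak{sl}_2$ disposes of the rest. Only textbook results are quoted.

\section{Kodaira surfaces and their universal covers}\label{s2}

Let $f:S\to C$ be a Kodaira fibration and write $S=\B/\G$, where $\B$ is the universal cover and $\G$ the covering group. By Liouville's theorem, applied first to the base and then to a fiber, every holomorphic map $\comp\to S$ is constant. This has two consequences. First, $S$ is a surface of general type without rational curves, so its canonical class $K$ is ample \cite[Ch.~VII]{BHPV}. Second, a compact complex manifold without entire curves is Kobayashi hyperbolic \cite{Brody}, and so are its covers. Hence the following result \cite{Kaup}, \cite[Ch.~V]{Kobayashi} applies to $\B$.

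\begin{theoKK}
The automorphism group of a connected Kobayashi hyperbolic surface is a real Lie group acting properly. Its dimension is at most $8$, with equality only if the surface is biholomorphic to the unit ball of $\comp^2$.
\end{theoKK}

Put $N=f^*T_C$ and consider the tangent sequence
\begin{equation}\label{seq}
0\longrightarrow V\longrightarrow T_S\xrightarrow{\ df\ } N\longrightarrow 0 .
\end{equation}
It does not split holomorphically. Otherwise local holomorphic vector fields on $C$ would lift to $S$, and their flows would make all the fibers isomorphic.

If $M$ is a quotient line bundle of $T_S$ with self-intersection $M\cdot M=0$, then Whitney's formula $c_2(S)=M\cdot(-K-M)$ gives
\begin{equation}\label{chern}
K\cdot M=-c_2(S).
\end{equation}
This applies to $M=N$. Note also that $K\cdot N<0$, because the dual of $N$ is represented by a non-empty sum of fibers.

The first lemma is an elementary case of a vanishing principle usually derived from K\"ahler--Einstein metrics (compare \cite{Kob80}).

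\begin{lemm}\label{vanishing}
Let $\tau$ be a holomorphic section of $T_{\B}^{\otimes m}$, with $m\ge1$. If $\G$ preserves $\comp\tau$, then $\tau=0$.
\end{lemm}

\begin{proof}
The tensor $\tau$ descends to a section of $T_S^{\otimes m}\otimes P$, where $P$ is the flat line bundle given by a character of $\G$. By \eqref{seq}, this bundle has a filtration with quotients of the form $V^{\otimes a}\otimes N^{\otimes (m-a)}\otimes P$. If $a>0$, such a quotient has negative degree on every fiber. If $a=0$, it has negative intersection with the ample class $K$. So none of the quotients has a non-zero section.
\end{proof}

The second lemma rests on Bott's vanishing argument \cite{Bott}, which we recall in the proof; compare \cite{Beauville}.

\begin{lemm}\label{split}
$T_S$ is not the direct sum of two holomorphic line bundles.
\end{lemm}

\begin{proof}
Suppose that $T_S=M\oplus M'$, where we may assume that $df|_M\not\equiv0$. Locally $M'=\ker du_\alpha$ for holomorphic submersions $u_\alpha$. The $du_\alpha$ are frames of $M^*$, and $du_\alpha/du_\beta$ is locally a function of $u_\alpha$. Glue the connections that make these frames parallel by a partition of unity. In the frame $du_\alpha$ the resulting connection form is $\varphi\, du_\alpha$ for a smooth function $\varphi$, so the curvature $d\varphi\wedge du_\alpha$ has square zero. Thus $M\cdot M=0$.

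Let $D$ be the divisor of zeros of $df:M\to N$. By \eqref{chern} we have $K\cdot D=K\cdot N-K\cdot M=0$. As $K$ is ample, $D=0$. Then $df|_M$ is an isomorphism and \eqref{seq} splits, a contradiction.
\end{proof}

Lemmas \ref{vanishing} and \ref{split} remain true when $\G$ is replaced by a subgroup of finite index and $S$ by the corresponding cover. Indeed, connectedness of the fibers was not used, $K$ stays ample, and a splitting of \eqref{seq} on the cover would give one on $S$ by averaging over the sheets.

The last lemma is due to Liu \cite{Liu}. The proof below is the two-dimensional case of an argument of Koziarz and Mok \cite{KM}, with their final curvature computation replaced by the minimum modulus principle.

\begin{lemm}\label{ball}
$\B$ is not biholomorphic to the unit ball.
\end{lemm}

\begin{proof}
Suppose that $\B$ is the ball, and lift $f$ to a submersion $p$ from $\B$ onto the unit disk. The forms
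\[
\omega=-\tfrac{i}{2\pi}\partial\bar\partial\log(1-|z|^2),\qquad
\eta=-\tfrac{i}{2\pi}\partial\bar\partial\log(1-|p|^2)
\]
descend to $S$. The standard formulas for the Chern forms of the ball and the disk give $K=3[\omega]$, $c_2(S)=3[\omega]^2$ and $c_1(N)=-2[\eta]$. So \eqref{chern} says that $\int_S2\,\omega\wedge\eta=\int_S\omega^2$. Now $2\,\omega\wedge\eta=\|dp\|^2\omega^2$, where, with $p_j=\partial p/\partial z_j$,
\[
\|dp\|^2=\frac{(1-|z|^2)\bigl(|p_1|^2+|p_2|^2-|z_1p_1+z_2p_2|^2\bigr)}{(1-|p|^2)^2}
\]
is the squared norm of $dp$ for the invariant metrics. The Schwarz lemma gives $\|dp\|\le1$. Therefore $\|dp\|\equiv1$.

For a vector $\xi$ tangent to the curve $Z=p^{-1}(0)$, let $\sigma(\xi)$ be the second derivative of $p$ along the straight line with velocity $\xi$. Since $dp(\xi)=0$, any parametrization of the line with initial velocity $\xi$ gives the same value. Automorphisms of the ball take lines to lines, and an element of $\G$ carrying a point of $Z$ into $Z$ preserves $p$. Hence $\sigma$ descends to a holomorphic quadratic differential on a fiber of $f$. That fiber has genus at least two, so $\sigma$ vanishes somewhere.

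After an automorphism of the ball, we may assume that $\sigma$ vanishes at the origin and that the tangent line to $Z$ there is $z_1=0$. Then $p(0,t)=O(t^3)$ and $p_2(0,t)=O(t^2)$, so $\|dp\|\equiv1$ yields
\[
|p_1(0,t)|^2=1+|t|^2+O(|t|^4).
\]
The modulus of the holomorphic function $p_1(0,t)$ thus has a strict positive local minimum at $t=0$, which is impossible.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{discrete}}\label{s3}

\subsection{Proof of Theorem \ref{discrete}}
Let $\mathfrak h$ be the Lie algebra of $\Aut(\B)$. It is a real Lie algebra of holomorphic vector fields on $\B$ whose flows exist for all real times, and $\G$ acts on it by automorphisms. By Lemma \ref{ball} and the theorem of Kaup and Kobayashi, $\dim\mathfrak h\le7$.

\medskip
{\it Step 1: $\mathfrak h$ has zero radical.} If not, the last non-zero term $\mathfrak a$ of the derived series of the radical is abelian and $\G$-invariant.

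Suppose first that some $v,w\in\mathfrak a$ are independent over $\comp$ at some point. Near that point any $u\in\mathfrak a$ can be written as $av+bw$ with $a,b$ holomorphic, and $[v,u]=[w,u]=0$ forces $a$ and $b$ to be constant. So $\mathfrak a$ spans the complex plane $\comp v+\comp w$, and $\G$ preserves the line spanned by $v\otimes w-w\otimes v$. This contradicts Lemma \ref{vanishing}.

Otherwise, fix a non-zero $v\in\mathfrak a$ and let $w\in\mathfrak a$. On the connected open set where $v\ne0$ we have $w=\lambda v$, with $\lambda$ holomorphic. The commuting flows of $v$ and $w$ preserve both fields, hence also this set and $\lambda$. If $\lambda(x)$ were not real at some point $x$, then
\[
s+\lambda(x)t\longmapsto\exp(sv+tw)(x),\qquad s,t\in\mathbb R,
\]
would be a holomorphic map $\comp\to\B$ with non-zero derivative $v$. No such map exists, so $\lambda$ is real-valued and therefore constant. Thus $\mathfrak a=\mathbb Rv$, which again contradicts Lemma \ref{vanishing}.

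\medskip
{\it Step 2: $\mathfrak h=0$.} If not, by Step 1 the complex span of $\mathfrak h$ is a non-zero semisimple complex Lie algebra of vector fields, of dimension at most $7$. It is therefore the sum of one or two copies of $\mathfrak{sl}_2(\comp)$. Passing to a subgroup of index at most two in $\G$, and to the corresponding cover of $S$, we may assume that $\G$ preserves one copy $\mathfrak s$. Choose a basis of $\mathfrak s$ with
\[
[e_0,e_1]=e_0,\qquad [e_0,e_2]=2e_1,\qquad [e_1,e_2]=e_2 .
\]
The Casimir tensor $2e_1\otimes e_1-e_0\otimes e_2-e_2\otimes e_0$ is a multiple of the dual of the Killing form, so every automorphism of $\mathfrak s$ fixes it. By Lemma \ref{vanishing} it vanishes as a tensor field on $\B$. In other words, $e_1^2=e_0e_2$ as quadratic forms on each cotangent space. By unique factorization of these forms,
\[
e_1=q\,e_0,\qquad e_2=q^2e_0
\]
for a meromorphic function $q$ on $\B$. The relation $[e_0,e_1]=e_0$ gives $e_0(q)=1$.

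Near any point write $q=a/b$, with $a$ and $b$ coprime holomorphic germs. From $b^2e_2=a^2e_0$ we get $e_0=b^2w$ for a holomorphic vector field $w$, and then
\[
(e_0,e_1,e_2)=(b^2w,\;ab\,w,\;a^2w),\qquad b\,w(a)-a\,w(b)=1 .
\]
The last equation shows that $a$ and $b$ have no common zero, that $q=[a:b]$ is a holomorphic submersion $\B\to\mathbb P^1$, and that $w$ is transverse to its fibers. So the values of the fields in $\mathfrak s$ form a line subbundle $M$, locally generated by $w$, and
\[
T_{\B}=M\oplus\ker dq .
\]
Since $\G$ preserves $\mathfrak s$, it preserves $M$. The fields $\sum c_je_j$ that vanish at a point $x$ form the plane $\mathfrak s_x$ with equation $c_0b(x)^2+c_1a(x)b(x)+c_2a(x)^2=0$. Hence $q(x)=q(y)$ if and only if $\mathfrak s_x=\mathfrak s_y$, so $\G$ permutes the fibers of $q$ and preserves $\ker dq$. The decomposition therefore descends to $S$, contrary to Lemma \ref{split}.

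\medskip
We have shown that $\Aut(\B)$ is discrete. Let $\G'$ be a subgroup with $\B/\G'$ compact. Choose a point $x\in\B$ and a compact set $Q$ with $\G'Q=\B$. Every coset $\G'\alpha$ meets the set $\{\beta\in\Aut(\B):\beta(x)\in Q\}$. This set is compact because the action is proper, and so it is finite. Thus $\G'$ has finite index. \qed

\subsection{Proof of Theorem \ref{main}}
We use two standard facts about a smooth connected projective variety $Y$ over the algebraically closed field $k\subset\comp$.
\begin{itemize}
\item[(a)] Every finite unbranched cover of the complex manifold $Y_\comp$ comes from a finite \'etale cover of $Y$ \cite[XII.5.1 and X.1.8]{SGA}.
\item[(b)] If $\Aut(Y_\comp)$ is finite, all its elements are defined over $k$. Indeed, they are the complex points of a scheme locally of finite type over $k$ \cite{Hilb}, which must then have dimension zero.
\end{itemize}

Identify the two universal covers and write $S_i=\B/\G_i$. By Theorem \ref{discrete}, both $\G_1$ and $\G_2$ have finite index in $\Aut(\B)$. So $\G_1\cap\G_2$ contains a normal subgroup $\G_0$ of $\Aut(\B)$ of finite index. The surface $X=\B/\G_0$ is a finite unbranched Galois cover of both $S_1$ and $S_2$. Its automorphisms lift to $\B$, so $\Aut(X)=\Aut(\B)/\G_0$ is finite.

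By symmetry we may assume that $S_1$ is the surface defined over $k$. By (a), $X\cong Y_\comp$ for a smooth projective surface $Y$ over $k$. By (b), the finite group $H=\G_2/\G_0$ acts on $Y$ over $k$. The quotient $Y/H$ is a projective variety over $k$, and
\[
(Y/H)_\comp\cong X/H=S_2 .
\]
Hence $S_2$ is defined over $k$. \qed

\end{document}
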